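\documentclass[oneside]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newcommand{\mb}{\mathbf}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Asymptotics of KPP waves by duality]{Non-cooperative Fisher--KPP
systems: an elementary proof of the asymptotics of traveling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of Girardin's theorem on the leading edge of
the traveling waves of non-cooperative Fisher--KPP systems, for all speeds
including the critical one. One explicit test function gives exponential
decay, and one conservation law then identifies the leading term. Only the
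Perron--Frobenius theorem and linear differential equations with constant
coefficients are needed. We also give a short proof of Girardin's results on
the back of the waves when the competition is separated.
\end{abstract}

\maketitle

\section{Introduction}

This paper revisits the work of Girardin \cite{G1,G2} on \emph{KPP systems}.
The model case is
\[
\partial_t\mb u-\mb D\partial_{xx}\mb u=\mb L\mb u-(\mb C\mb u)\circ\mb u,
\]
where $\circ$ is the entry-by-entry product. The components of $\mb u$ are
densities of phenotypes, which diffuse according to $\mb D$, grow and mutate
according to $\mb L$, and compete according to $\mb C$. Such a system has in
general no comparison principle. The main theorem of \cite{G2} nevertheless
determines the exact decay of every traveling wave, and the proportions of the
phenotypes at its leading edge. Our purpose is to prove this theorem by
elementary means.

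The setting and the statements occupy the remainder of this introduction.
Section 2 proves the main theorem. Section 3, which is independent of it,
treats the back of the waves. Section 4 contains complements.

\subsection{The system}

Let $N\geq2$ and $[N]=\{1,\dots,N\}$. Inequalities, positive parts and
asymptotic equivalences of vectors are understood component by component. A
vector is \emph{positive} if all its components are, $\mathsf K$ is the cone
of nonnegative vectors, and $\mb 1=(1,\dots,1)^T$. Given
$\mb D=\operatorname{diag}(d_1,\dots,d_N)$ with all $d_i>0$, a real matrix
$\mb L=(l_{i,j})$ and $\mb c\in\mathscr C^1(\R^N,\R^N)$, we study
\[
\partial_t\mb u-\mb D\partial_{xx}\mb u=\mb L\mb u-\mb c(\mb u)\circ\mb u.
\tag{$E_{KPP}$}
\]

\subsubsection{Standing assumptions}

These are the assumptions of \cite{G2}.
\begin{itemize}
\item[$(H_1)$] $\mb L$ is irreducible, with nonnegative off-diagonal entries.
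\item[$(H_2)$] $\mb c(\mathsf K)\subset\mathsf K$.
\item[$(H_3)$] $\mb c(\mb 0)=\mb 0$.
\item[$(H_4)$] For some $\underline\alpha,\sigma\geq1$ and $\kappa>0$, we have
$c_i(\alpha\mb n)\geq\kappa\alpha^\sigma$ whenever
$\alpha\geq\underline\alpha$, $\mb n\in\mathsf K$, $|\mb n|=1$ and
$(\mb L\mb n)_i\geq0$.
\item[$(H_5)$] $\lambda_{PF}(\mb L)>0$.
\end{itemize}
Here $\lambda_{PF}$ is the Perron--Frobenius eigenvalue of a matrix satisfying
$(H_1)$. It is real and simple, it has positive left and right eigenvectors,
and all other eigenvalues have smaller real part. For $\mu\in\R$, let
$\mb n_\mu$ and $\mb m_\mu$ be the positive right and left eigenvectors of
$\mu^2\mb D+\mb L$ such that $|\mb n_\mu|=1$ and $\mb m_\mu\cdot\mb n_\mu=1$.

\subsubsection{Traveling waves}

\begin{defn*}
A \emph{traveling wave} is a pair $(\mb p,c)$, where $c\geq0$ and
$\mb p\in\mathscr C^2(\R,\R^N)$ is a bounded positive solution of
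\begin{equation}\label{TW}
\mb D\mb p''+c\mb p'+\mb L\mb p=\mb c(\mb p)\circ\mb p
\end{equation}
such that $\mb p(+\infty)=\mb 0$ and $\liminf_{-\infty}p_i>0$ for some
$i\in[N]$.
\end{defn*}

The speed of a traveling wave satisfies
\[
c\geq c^\star=\min_{\mu>0}\frac{\lambda_{PF}(\mu^2\mb D+\mb L)}{\mu}>0.
\]
This is known from \cite[Theorems 1.5 and 1.7]{G1}; for completeness, a short
proof is included in Subsection \ref{sub:speed}. We can therefore define
\[
\mu_c=\min\{\mu>0\ |\ \lambda_{PF}(\mu^2\mb D+\mb L)=c\mu\},\qquad
k_c=\begin{cases}0&\text{if }c>c^\star,\\1&\text{if }c=c^\star.\end{cases}
\]

\subsection{Results: the leading edge}

The main theorem is \cite[Theorem 1.1]{G2}.

\begin{thm}\label{thm:edge}
Let $(\mb p,c)$ be a traveling wave. There is $A>0$ such that, as
$\xi\to+\infty$,
\[
\mb p(\xi)\sim A\xi^{k_c}\e^{-\mu_c\xi}\mb n_{\mu_c},\qquad
\mb p'(\xi)\sim-\mu_c\mb p(\xi),\qquad
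\mb p''(\xi)\sim\mu_c^2\mb p(\xi).
\]
When $\mb D=\mb I$, this holds with $\mb n_{\mu_c}=\mb n_0$ and
$\mu_c=\frac12\bigl(c-\sqrt{c^2-4\lambda_{PF}(\mb L)}\bigr)$.
\end{thm}

Its proof is given in Section 2.

The proof in \cite{G2} starts from a rescaling and compactness argument of
\cite{G1}, based on the Harnack inequality for cooperative systems, which
controls $p_i'/p_i$ and shows that $\mb p$ is eventually monotone. It then
continues the Laplace transform of $\mb p$ analytically, applies a Tauberian
theorem of Ikehara type, and returns to the rescaled limits to identify the
leading term. The Laplace transform method goes back to Diekmann--Kaper
\cite{DK} and Carr--Chmaj \cite{CC}; see also Aguerrea--Gomez--Trofimchuk
\cite{AGT}. Chen--Wu \cite{CW} recently proved an analogous theorem for
systems with nonlocal diffusion, using a Harnack-type inequality, Ikehara's
theorem and Riesz projections. It is remarked in \cite{G2} that a phase-plane
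proof would be possible, but none is given there.

The proof below needs no Harnack inequality, compactness argument,
monotonicity of the profile, integral transform or Tauberian theorem. Its main
step is to multiply \eqref{TW} by
\[
\bigl(\e^{\mu\xi}\mb m_\mu-\varepsilon\e^{\mu_c\xi}\mb m_{\mu_c}\bigr)^+,
\qquad 0<\mu<\mu_c,
\]
and to integrate. This gives at once the decay of $\mb p$ at every rate
$\mu<\mu_c$. By variation of constants, $\e^{\mu_c\xi}\mb p$ is then
asymptotically affine, and a conservation law decides whether the slope is
zero.

Truncated differences of exponentials are the classical sub-solutions used to
construct monostable waves (see Diekmann \cite{D}). Here such a function is
built for the \emph{adjoint} operator, and it yields an upper bound on an
arbitrary wave. The treatment of the positive part is an instance of Kato's
inequality, and the variation of constants argument is the standard one (see
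Coddington--Levinson \cite{CL}). Both are written out below.

\subsection{Results: the back}

Consider the following additional assumption, which is the case $\mb a=\mb 1$
of the separated competition of \cite{G2}.
\begin{itemize}
\item[$(H_6)$] On $\mathsf K$, $\mb c(\mb v)=b(\mb v)\mb 1$, where the scalar
function $b$ is increasing in each variable.
\end{itemize}
By $(H_3)$--$(H_6)$, exactly one $\alpha^\star>0$ satisfies
$b(\alpha^\star\mb n_0)=\lambda_{PF}(\mb L)$. Set
$\mb v^\star=\alpha^\star\mb n_0$ and consider the scalar KPP equation
\begin{equation}\label{scalar}
\partial_tV-\partial_{xx}V=F(V),\qquad
F(V)=\bigl(\lambda_{PF}(\mb L)-b(V\mb n_0)\bigr)V.
\end{equation}
We use two classical facts about it \cite{KPP,AW}. First, every solution with
bounded, nonnegative, nonzero initial data converges locally uniformly to
$\alpha^\star$ as $t\to+\infty$. Second, for
$c\geq2\sqrt{\lambda_{PF}(\mb L)}$ there is a positive wave profile $p_c$ of
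speed $c$ with $p_c(-\infty)=\alpha^\star$ and $p_c(+\infty)=0$, and it is
unique up to translation.

The next statement gathers \cite[Theorems 1.2 and 1.3]{G2}.

\begin{thm}\label{thm:back}
Assume $(H_6)$.
\begin{enumerate}
\item Every positive solution of $\mb u'=\mb L\mb u-b(\mb u)\mb u$ on
$(0,+\infty)$ tends to $\mb v^\star$ as $t\to+\infty$.
\item If $\mb D=\mb I$, every bounded positive classical solution of
$(E_{KPP})$ on $(0,+\infty)\times\R$ tends to $\mb v^\star$ as $t\to+\infty$,
locally uniformly in $x$. The only bounded nonnegative stationary solutions
are $\mb 0$ and $\mb v^\star$.
\item If $\mb D=\mb I$, every traveling wave $(\mb p,c)$ satisfies
$\mb p=p_c(\cdot-\xi_0)\mb n_0$ for some $\xi_0\in\R$.
\end{enumerate}
\end{thm}

Its proof is given in Section 3. The small-mutation limit for two components,
also studied in \cite{G2}, is a separate question and is not considered here.

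\section{The leading edge}

Throughout this section $(\mb p,c)$ is a traveling wave and
$\mb g=\mb c(\mb p)\circ\mb p$. Since $\mb p$ is bounded and $\mb c$ is
$\mathscr C^1$, $(H_2)$ and $(H_3)$ give a constant $C$ such that
\begin{equation}\label{g}
\mb 0\leq\mb g\leq C|\mb p|\,\mb p\quad\text{in }\R.
\end{equation}

\subsection{Preparatory lemmas}

Let $h(\mu)=\lambda_{PF}(\mu^2\mb D+\mb L)-c\mu$. By $(H_5)$ and the
definition of $\mu_c$, we have $h>0$ on $[0,\mu_c)$ and $h(\mu_c)=0$. Set
\[
\mb n=\mb n_{\mu_c},\quad\mb m=\mb m_{\mu_c},\quad
\mb B=c\mb I-2\mu_c\mb D,\quad\mb M=\mu_c^2\mb D-c\mu_c\mb I+\mb L,
\]
so that $\ker\mb M=\R\mb n$ and $\mb M^T\mb m=\mb 0$. The first lemma is a
standard consequence of the convexity of the Perron--Frobenius eigenvalue
(see Cohen \cite{C}).

\begin{lem}\label{lem:critical}
We have $\mb m\cdot\mb B\mb n=0$ if and only if $c=c^\star$.
\end{lem}

\begin{proof}
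Differentiating the simple eigenvalue $h$ gives
$h'(\mu_c)=-\mb m\cdot\mb B\mb n$. The Collatz--Wielandt formula reads
\[
h(\mu)=\min_{\mb x\in\R^N}\max_{i\in[N]}
\Bigl(d_i\mu^2-c\mu+l_{i,i}+\sum_{j\neq i}l_{i,j}\e^{x_j-x_i}\Bigr).
\]
The maximum is jointly convex in $(\mu,\mb x)$, so $h$ is convex. Hence
$h'(\mu_c)=0$ if and only if $h\geq0$ on $(0,+\infty)$, that is, if and only
if $c=c^\star$.
\end{proof}

The second lemma is the main step.

\begin{lem}\label{lem:decay}
The function $\mb p'$ is bounded, $\mb g$ is not identically zero, and
$|\mb p|+|\mb p'|=O(\e^{-\mu\xi})$ as $\xi\to+\infty$ for every
$\mu\in(0,\mu_c)$.
\end{lem}

\begin{proof}
Multiply \eqref{TW}, evaluated at $\xi+s$, by a polynomial $\chi(s)$ such that
$\chi(1)=\chi'(1)=0$, and integrate by parts over $[0,1]$. Since
$|\mb g|=O(|\mb p|)$,
\[
\bigl|\chi(0)(\mb D\mb p'+c\mb p)(\xi)-\chi'(0)\mb D\mb p(\xi)\bigr|
\leq C_\chi\int_\xi^{\xi+1}|\mb p|.
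\]
The choices $\chi=s(1-s)^2$ and $\chi=(1-s)^2$ give
\begin{equation}\label{local}
|\mb p(\xi)|+|\mb p'(\xi)|\leq C'\int_\xi^{\xi+1}|\mb p|
\quad\text{for all }\xi\in\R.
\end{equation}
In particular $\mb p'$ is bounded.

Fix $\mu\in(0,\mu_c)$. For $\varepsilon>0$, the function
$\bpsi=\e^{\mu\xi}\mb m_\mu-\varepsilon\e^{\mu_c\xi}\mb m$ satisfies
\[
\mb D\bpsi''-c\bpsi'+\mb L^T\bpsi=h(\mu)\e^{\mu\xi}\mb m_\mu\geq h(\mu)\bpsi.
\]
Each $\psi_i$ is positive exactly on a half-line $(-\infty,z_i)$, and
$\psi_i'(z_i)\leq0$. Integration by parts gives
\[
\int_\R\psi_i^+(d_ip_i''+cp_i')
=-d_i\psi_i'(z_i)p_i(z_i)+\int_{-\infty}^{z_i}(d_i\psi_i''-c\psi_i')p_i,
\]
where the boundary term is nonnegative. Since the off-diagonal entries of
$\mb L$ are nonnegative, $(\mb L^T\bpsi^+)_i\geq(\mb L^T\bpsi)_i$ on
$(-\infty,z_i)$ and $(\mb L^T\bpsi^+)_i\geq0$ elsewhere. Therefore, taking the
scalar product of \eqref{TW} with $\bpsi^+$,
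\begin{equation}\label{dual}
\int_\R\bpsi^+\cdot\mb g
\geq\sum_{i=1}^N\int_{-\infty}^{z_i}
(\mb D\bpsi''-c\bpsi'+\mb L^T\bpsi)_i\,p_i
\geq h(\mu)\int_\R\bpsi^+\cdot\mb p>0.
\end{equation}
All these integrals are finite, and \eqref{dual} shows that
$\mb g\not\equiv\mb 0$.

By \eqref{g} and $\mb p(+\infty)=\mb 0$, there is $R$, independent of
$\varepsilon$, such that $\mb g\leq\frac12h(\mu)\mb p$ on $[R,+\infty)$. Then
\eqref{dual} yields
\[
\frac{h(\mu)}2\int_\R\bpsi^+\cdot\mb p
\leq\int_{-\infty}^R\bpsi^+\cdot\mb g
\leq\int_{-\infty}^R\e^{\mu\xi}\,\mb m_\mu\cdot\mb g<+\infty.
\]
Letting $\varepsilon\to0$, we find by monotone convergence that
$\e^{\mu\xi}|\mb p|$ is integrable on $\R$. The pointwise bound now follows
from \eqref{local}.
\end{proof}

The last lemma concerns the linear system
\begin{equation}\label{hom}
\mb D\mb w''+\mb B\mb w'+\mb M\mb w=\mb 0.
\end{equation}

\begin{lem}\label{lem:linear}
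The system \eqref{hom} has no solution $\e^{\mathrm i\theta\xi}\mb z$ with
$\theta\in\R\setminus\{0\}$ and $\mb z\in\mathbb C^N\setminus\{\mb 0\}$, and
no real polynomial solution of degree $2$ or more.
\end{lem}

\begin{proof}
Given a solution of the first kind, let $\mb w$ be its real part, so that
$\mb w''=-\theta^2\mb w$. Given one of the second kind, differentiate it until
it is a solution $\mb w$ of degree $2$. Its leading coefficient lies in
$\ker\mb M$, so after scaling $\mb w''=-\mb n$.

In both cases $w_j(\xi)/n_j$ attains its maximum $\gamma$ over $[N]\times\R$
at some $(k,\xi_0)$, where $w_k'(\xi_0)=0$ and $w_k''(\xi_0)<0$ (note that
$\gamma>0$ in the first case). The vector $\mb w(\xi_0)-\gamma\mb n$ is
nonpositive and its $k$-th component is zero, so
\[
(\mb M\mb w(\xi_0))_k=\bigl(\mb M(\mb w(\xi_0)-\gamma\mb n)\bigr)_k\leq0.
\]
As $\mb D$ and $\mb B$ are diagonal, this contradicts the $k$-th equation of
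\eqref{hom}.
\end{proof}

\subsection{Convergence at the leading edge}

The function $\mb v=\e^{\mu_c\xi}\mb p$ solves
\begin{equation}\label{v}
\mb D\mb v''+\mb B\mb v'+\mb M\mb v=\mb f,\qquad\mb f=\e^{\mu_c\xi}\mb g.
\end{equation}

\begin{prop}\label{prop:edge}
There are $A>0$ and a polynomial solution $\mb q$ of \eqref{hom}, with leading
term $A\xi^{k_c}\mb n$, such that $\mb v-\mb q$ and its first two derivatives
decay exponentially as $\xi\to+\infty$.
\end{prop}

\begin{proof}
\emph{Step 1: $\mb v$ is asymptotically affine.} Write \eqref{v} as
$\mb y'=\mb J\mb y+\mb r$, where $\mb y=(\mb v,\mb v')$,
$\mb r=(\mb 0,\mb D^{-1}\mb f)$ and $\mb J$ is a constant real matrix. By
Lemma \ref{lem:decay} and \eqref{g}, as $\xi\to+\infty$,
\[
\mb y=O(\e^{\eta\xi})\ \text{ for every }\eta>0,\qquad
\mb r=O(\e^{-\mu_c\xi/2}).
\]
Let $\bPi$ be the spectral projection of $\mb J$ for the eigenvalues with
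negative real part. Then $\e^{-s\mb J}(\mb I-\bPi)$ grows at most polynomially
as $s\to+\infty$. Hence $\e^{-s\mb J}(\mb I-\bPi)\mb y(s)$ has an integrable
derivative on $[0,+\infty)$, and so has a limit $\mb y_\infty$. Variation of
constants gives
\begin{align*}
\mb y(\xi)-\e^{\xi\mb J}\mb y_\infty
={}&\e^{\xi\mb J}\bPi\mb y(0)+\int_0^\xi\e^{(\xi-s)\mb J}\bPi\mb r(s)\dd s\\
&-\int_\xi^{+\infty}\e^{(\xi-s)\mb J}(\mb I-\bPi)\mb r(s)\dd s,
\end{align*}
and the right-hand side decays exponentially.

We have $\bPi\mb y_\infty=\mb 0$. Since $\mb y$ grows subexponentially,
$\mb y_\infty$ has no component for the eigenvalues with positive real part
either. By Lemma \ref{lem:linear}, $\mb J$ has no nonzero imaginary
eigenvalue. So $\mb y_\infty$ lies in the generalized kernel of $\mb J$, and
$\e^{\xi\mb J}\mb y_\infty=(\mb q,\mb q')$ for a real polynomial solution
$\mb q$ of \eqref{hom}. Thus $\mb v-\mb q$ and $\mb v'-\mb q'$ decay
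exponentially, and by \eqref{v} so does $\mb v''-\mb q''$. By Lemma
\ref{lem:linear} again, $\mb q$ has degree at most $1$.

\emph{Step 2: the leading term.} Since $\mb M^T\mb m=\mb 0$, \eqref{v} implies
\[
\bigl(\mb m\cdot(\mb D\mb v'+\mb B\mb v)\bigr)'=\mb m\cdot\mb f.
\]
In the same way, $\mb m\cdot(\mb D\mb q'+\mb B\mb q)$ is constant. Both
$\mb v$ and $\mb v'$ vanish at $-\infty$, because $\mb p$ and $\mb p'$ are
bounded. Integrating over $\R$ and using Step 1, we get
\begin{equation}\label{flux}
\mb m\cdot(\mb D\mb q'+\mb B\mb q)\equiv\Phi,\qquad
\Phi=\int_\R\e^{\mu_c\xi}\,\mb m\cdot\mb g,
\end{equation}
and $\Phi>0$ since $\mb g$ is nonnegative and not identically zero.

In particular $\mb q\not\equiv\mb 0$. Its leading coefficient lies in
$\ker\mb M$, so its leading term is $A\xi^k\mb n$ with $k\in\{0,1\}$, and
$A>0$ because $\mb v$ is positive. If $k=0$, then \eqref{flux} reads
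$A\,\mb m\cdot\mb B\mb n=\Phi$, so $\mb m\cdot\mb B\mb n\neq0$. If $k=1$, the
coefficient of $\xi$ in \eqref{flux} gives $\mb m\cdot\mb B\mb n=0$. By Lemma
\ref{lem:critical}, $k=k_c$ in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:edge}]
By Proposition \ref{prop:edge}, $\mb v\sim A\xi^{k_c}\mb n$, while $\mb v'$
and $\mb v''$ are $o(\xi^{k_c})$. Since $\mb n$ is positive, the three
equivalences follow from
\[
\mb p=\e^{-\mu_c\xi}\mb v,\quad
\mb p'+\mu_c\mb p=\e^{-\mu_c\xi}\mb v',\quad
\mb p''-\mu_c^2\mb p=\e^{-\mu_c\xi}(\mb v''-2\mu_c\mb v').
\]
If $\mb D=\mb I$, then $\mb n_\mu=\mb n_0$ and
$h(\mu)=\mu^2-c\mu+\lambda_{PF}(\mb L)$, which gives the last assertion.
\end{proof}

\section{The back: separated competition}

Here $(H_6)$ holds and $\lambda=\lambda_{PF}(\mb L)$. Possibly after a shift
in time, every solution in Theorem \ref{thm:back} is a nonnegative classical
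solution of
\begin{equation}\label{sep}
\partial_t\mb u-\partial_{xx}\mb u=\mb L\mb u-b(\mb u)\mb u
\quad\text{in }[0,+\infty)\times\R
\end{equation}
which is bounded on each strip $[0,T]\times\R$. We fix such a solution and set
$U=\mb m_0\cdot\mb u$.

\subsection{Main tool: factoring out the mutations}

The following lemma replaces the induction on the Jordan form of $\mb L$ in
\cite{G2}. It adapts the classical reduction of the quasispecies equation to a
linear one (Thompson--McBride \cite{TM}).

\begin{lem}\label{lem:cone}
For every $\varepsilon\in(0,1)$ there is $T>0$ such that
\[
(1-\varepsilon)U\mb n_0\leq\mb u\leq(1+\varepsilon)U\mb n_0
\quad\text{in }[T,+\infty)\times\R.
\]
\end{lem}

\begin{proof}
Each component of $\mb w=\e^{-t(\mb L-\lambda\mb I)}\mb u$ solves the scalar
linear equation $\partial_tw-\partial_{xx}w=(\lambda-b(\mb u))w$, is bounded
on strips, and is nonnegative at $t=0$. By the maximum principle,
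$\mb w\geq\mb 0$. By the Perron--Frobenius theorem,
$\e^{t(\mb L-\lambda\mb I)}$ converges to the positive matrix
$\mb n_0\mb m_0^T$. So for large $t$, entry by entry,
\[
(1-\varepsilon)\mb n_0\mb m_0^T\leq\e^{t(\mb L-\lambda\mb I)}
\leq(1+\varepsilon)\mb n_0\mb m_0^T.
\]
Apply these three matrices to $\mb w(t,x)$ and use $\mb m_0\cdot\mb w=U$.
\end{proof}

\subsection{Convergence and uniqueness of the profile}

\begin{proof}[Proof of Theorem \ref{thm:back}]
Suppose that $\mb u$ is positive, or stationary and nonzero. Let
$\varepsilon$ and $T$ be as in Lemma \ref{lem:cone}. We have
$\partial_tU-\partial_{xx}U=(\lambda-b(\mb u))U$. Since $b$ is increasing, the
lemma shows that $(1-\varepsilon)U$ is a sub-solution and $(1+\varepsilon)U$
is a super-solution of \eqref{scalar} for $t\geq T$. Hence the solution $V$ of
\eqref{scalar} with $V(T,\cdot)=U(T,\cdot)$ satisfies
\[
(1-\varepsilon)U\leq V\leq(1+\varepsilon)U\quad\text{for }t\geq T.
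\]
Now $V\to\alpha^\star$ locally uniformly and $\varepsilon$ is arbitrary. So
$U\to\alpha^\star$ and, by the lemma, $\mb u\to\mb v^\star$ locally uniformly.
This proves (1) and (2).

For (3), take $\mb u(t,x)=\mb p(x-ct)$. Apply Lemma \ref{lem:cone} at the
point $(T,\xi+cT)$ and let $\varepsilon\to0$. This gives $\mb p=P\mb n_0$ with
$P=\mb m_0\cdot\mb p$. Thus $P$ is a positive wave profile of \eqref{scalar}
with speed $c$ and $P(+\infty)=0$. Since $c>0$, (2) at $x=0$ gives
$P(-\infty)=\alpha^\star$. So $P$ is a translate of $p_c$.
\end{proof}

\section{Discussion}

\subsection{Why is there no wave slower than $c^\star$?}\label{sub:speed}

The computation \eqref{dual}, combined with the classical use of a complex
exponent, also recovers this result of \cite{G1}. Suppose that $(\mb p,c)$ is
a traveling wave with $0\leq c<c^\star$, and define $\mb g$ and $h$ as in
Section 2. Then $h$ is positive on $\R$ and tends to $+\infty$ at $\pm\infty$,
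so it has a positive minimum at some $\bar\mu$. The simple eigenvalue $h(\mu)$
and the eigenvector $\mb m_\mu$ are analytic in $\mu$. By the open mapping
theorem there is a complex $\mu$ near $\bar\mu$ such that
$h(\mu)\in(0,h(\bar\mu))$ and $\operatorname{Re}\mb m_\mu$ is positive.
Necessarily $\theta=|\operatorname{Im}\mu|>0$.

The function $\bpsi=\operatorname{Re}(\e^{\mu\xi}\mb m_\mu)$ solves
$\mb D\bpsi''-c\bpsi'+\mb L^T\bpsi=h(\mu)\bpsi$. For $j\in\mathbb N$, each of
its components is negative at both ends of
$I_j=[(2j-1)\pi/\theta,(2j+1)\pi/\theta]$ and positive on exactly one
subinterval. The computation \eqref{dual}, now with two nonnegative boundary
terms for each component, gives
\[
\int_{I_j}\bpsi^+\cdot\mb g\geq h(\mu)\int_{I_j}\bpsi^+\cdot\mb p>0.
\]
For large $j$ this contradicts \eqref{g} and $\mb p(+\infty)=\mb 0$.

\subsection{What does the proof at the edge actually use?}

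Section 2 uses neither $(H_4)$ nor the lower bound on $\mb p$ at $-\infty$.
The competition enters only through \eqref{g}, where $|\mb p|$ could be
replaced by $|\mb p|^\alpha$ for any $\alpha>0$, since $\mb f$ would still
decay exponentially. The conclusion is slightly stronger than Theorem
\ref{thm:edge}, as Proposition \ref{prop:edge} has an exponentially small
remainder. On the other hand, Step 1 of its proof relies on \eqref{TW} being an
ordinary differential system. It therefore does not replace the transform
methods of \cite{CC,CW} for nonlocal diffusion.

\end{document}
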